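\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\bf The Child--Langmuir Limit for a Diode with Non-Uniform Emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the mean current density of a steady, spatially periodic electron flow in a planar diode never exceeds the one-dimensional Child--Langmuir value, or Jaff\'e's value when the electrons are emitted with positive energy. The emission pattern and the static magnetic field are arbitrary, and only the one-dimensional flow attains the bound. This answers a question of Lau, Li and Chernin. We then construct, for a strong guiding field, a space-charge-limited flow on any open emitting set. For a periodic array of patches we determine, up to constants, how far its current stays below the limit: in a unit gap, discs of radius $R$ and spacing $p$ deliver the full current if and only if $R\gg p^{4/3}$. Extensions to finite emitters, thermal emission and rough cathodes are also given.
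\end{abstract}

{\bf AMS subject classification:} 78A35 - 35Q83 - 35J75 - 35B27

\medskip

{\bf Keywords:} Child--Langmuir law, space charge, Vlasov--Poisson system, singular elliptic equation, relative entropy, flat solutions.

\section{Introduction}

\subsection{Presentation of the Problem and Link with Earlier Work}

Electrons crossing a vacuum gap repel those that follow them, and this limits the current that a diode can carry. For two parallel plates at distance $d$ and voltage $V$, with uniform emission from rest, Child \cite{Ch} and Langmuir \cite{La} found the limit
\[
J_{CL}=\frac{4\sqrt2}{9}\,\epsilon_0\sqrt{\frac{e}{m_e}}\;\frac{V^{3/2}}{d^2}.
\]
Jaff\'e \cite{Ja} extended it to electrons emitted with a common positive energy. Degond and Raviart \cite{DR} derived it from the one-dimensional Vlasov--Poisson system.

Real cathodes emit through small patches. Near the edge of a patch the current density exceeds $J_{CL}$ \cite{UL}, and on thin electron sheets it does so by an arbitrarily large factor \cite{LLC}. Lau, Li and Chernin \cite{LLC} single out as unanswered the question of the largest possible \emph{mean} current density and of its relation to $J_{CL}$. In the simulations of \cite{UL,C20,J21} the mean current comes close to the one-dimensional value even when most of the cathode is inactive. Chernin, Li and Lau \cite{CLL} found numerically that periodic sheets in an infinite magnetic field never exceed Jaff\'e's value. They conjectured (Section IV there) that the one-dimensional law bounds the mean current for all forms of non-uniform emission. The recent paper \cite{LCHZ} recalls these findings and obtains scaling laws for small emitters from computations and approximate analysis. We know of no proof of the bound.

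A related problem is to find the flow selected by a patch with an unlimited supply of electrons, on which the electric field must vanish. In a strong guiding field this is a singular elliptic equation with an unknown coefficient and an extra boundary condition. Rokhlenko and Lebowitz \cite{RL} built approximate solutions for a strip. D\'iaz \cite{Di} gave a rigorous study of partially flat solutions in two dimensions and of the singularity of the current at an edge. To our knowledge, existence was not known for a general emitting set or in three dimensions.

We prove the conjectured bound in Section \ref{s:bound}, the existence result in Section \ref{s:scl}, and matching upper and lower estimates for arrays of patches in Section \ref{s:array}. The main point is that the constraint imposed by space charge becomes quadratic in the unknown $\ph^{3/4}$, where $\ph$ is the potential. It can then be averaged along the cathode, or tested against a positive solution of an adjoint equation. This power is the usual one for the Alt--Phillips equation \cite{AP}. The use of an adjoint weight to obtain a dissipation identity follows the general relative entropy method of Michel, Mischler and Perthame \cite{MMP}. We also use the sliding method of Berestycki and Nirenberg \cite{BN} and standard elliptic theory \cite{GT}.

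\subsection{The Steady Flow Problem}

The gap is $\Omega=\R^k\times(0,1)$, with points $(x,z)$. Here $k=2$, or $k=1$ when the flow is invariant in one horizontal direction. The cathode is $\{z=0\}$ and the anode is $\{z=1\}$. We choose units in which an electron emitted with energy $W$ has speed $\sqrt{\ph+W}$, so that $J_{CL}=\frac49V^{3/2}$.

Let $V,W\geqslant0$ with $V+W>0$. A \emph{flow} consists of a bounded continuous function $\ph$ on $\ov\Omega$, a measure $n\geqslant0$ on $\Omega$ (the charge) and a vector measure $j=(j_x,j_z)$ on $\Omega$ (the current). The measures are finite on bounded sets, and
\begin{equation}\label{flow}
\left\{\begin{array}{l}
\Delta\ph=n,\qquad \dv j=0,\qquad |j|\leqslant w:=\sqrt{(\ph+W)_+}\;n\qquad\text{in }\Omega,\\[2mm]
\ph(x,0)=0,\qquad \ph(x,1)=V.
\end{array}\right.
\end{equation}
The inequality says that the electrons carrying the current have total energy at most $W$. By the maximum principle, $\ph\leqslant Vz$. When $W=0$ we take $V=1$, by scaling, and call the flow \emph{cold}.

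A flow is \emph{periodic} if it is invariant under a lattice $\Lambda$ of $\R^k$. We then write $\ov f(z)$ for the mean over $\T=\R^k/\Lambda$ of a function or measure $f$, and $\la f\ra=\int_0^1\ov f$. Since $\dv j=0$, the \emph{mean current density} $J=\ov{j_z}$ is constant. For a cold flow we put
\[
\theta=J/J_{CL}=9J/4 .
\]
A flow is \emph{emitted from} a closed set $S\subset\R^k$ if there is a measure $\sigma\geqslant0$ on $S$ such that
\begin{equation}\label{emit}
-\int_\Omega\nabla\psi\cdot dj=\int_S\psi(x,0)\,d\sigma
\end{equation}
for all $\psi\in C^1_c(\ov\Omega)$ vanishing on the anode. In the periodic case $\ov\sigma=J$.

Throughout, $B_r(x)$ is a ball of $\R^k$ and $B_r=B_r(0)$. The positive constants $c,C$ depend only on $k$, unless another dependence is indicated.

\subsection{Reformulation by a Change of Unknown}

\begin{lemma}\label{l:key}
For any flow, $h=(\ph+W)_+^{3/4}$ belongs to $H^1_{loc}(\Omega)$ and
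\begin{equation}\label{key}
w=\tfrac23\,\Delta(h^2)-\tfrac89\,|\nabla h|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\ph+W$. Its mollifications converge locally uniformly and their Laplacians have locally bounded mass. An integration by parts shows that their gradients form a Cauchy family in $L^2_{loc}$. Hence $\Delta F(u)=F'(u)n+F''(u)|\nabla u|^2$ for $F\in C^2(\R)$.

Take $F(0)=F'(0)=0$ and let $F''\geqslant0$ increase to $\frac12s^{-1/2}\one_{s>0}$. Then $F$ and $F'$ tend locally uniformly to $\frac23s_+^{3/2}$ and $\sqrt{s_+}$. By monotone convergence,
\[
\tfrac23\Delta(h^2)=w+\tfrac12u^{-1/2}|\nabla u|^2\one_{u>0},
\]
and the last term is locally integrable. Therefore $h\in H^1_{loc}$, with $|\nabla h|^2=\frac9{16}u^{-1/2}|\nabla u|^2\one_{u>0}$.
\end{proof}

The Child--Langmuir potential $z^{4/3}$ corresponds to $h=z$. The adjoint of \eqref{key}, linearised at this solution, is
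\begin{equation}\label{adj}
\tfrac23\,z\,m''+\tfrac89\,m'=0.
\end{equation}
We use its solution $m(z)=z^{-1/3}-1$, which is positive, vanishes at the anode and has integral $\frac12$.

\begin{lemma}\label{l:ent}
For a cold flow put $g=h/z$. For every nonnegative $\chi\in C_c^\infty(\R^k)$,
\begin{equation}\label{ent}
\int_\Omega\chi m\,dw+\frac89\int_\Omega\chi\, m z^2|\nabla g|^2=\frac29\int_{\R^k}\chi+\frac23\int_\Omega m h^2\Delta\chi .
\end{equation}
If the flow is periodic, then
\begin{equation}\label{deficit}
1-\theta=\tfrac92\,\la m\,(w-j_z)\ra+4\,\la mz^2|\nabla g|^2\ra .
\end{equation}
\end{lemma}

\begin{proof}
Let $F(z)=\int\chi h^2\,dx$ and $\beta=\frac23(mF'-m'F)-\frac89mF/z$. We have $|\nabla h|^2=z^2|\nabla g|^2+\p_z(h^2/z)$. Thus \eqref{key} and \eqref{adj} give, as measures on $(0,1)$,
\[
\beta'=m\int\Big(\chi w+\tfrac89\chi z^2|\nabla g|^2-\tfrac23h^2\Delta\chi\Big)dx .
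\]
This is a nonnegative measure plus an integrable function. So $\beta$ has limits, possibly infinite, at both ends. We compute them by averaging over short intervals and integrating $mF'$ by parts.

Since $0\leqslant h^2\leqslant z^{3/2}$, the average over $(\delta,2\delta)$ is $O(\delta^{1/6})$. Since $F$ is continuous at $1$ and $m(1)=0$, the average over $(1-2\delta,1-\delta)$ tends to $-\frac23m'(1)F(1)=\frac29\int\chi$. This proves \eqref{ent}. In the periodic case we do the same on $\T$ with $\chi=1$, and subtract $\la mj_z\ra=J/2$.
\end{proof}

\subsection{Examples of Flows}\label{s:ex}

{\bf Case 1: kinetic solutions.} Let $\mathbf B$ be any static magnetic field, and let $f\geqslant0$ solve
\[
v\cdot\nabla f+\big(\tfrac12\nabla\ph+v\times\mathbf B\big)\cdot\nabla_vf=0,\qquad \Delta\ph=\int f\,dv .
\]
The energy $|v|^2-\ph$ is constant along characteristics. If it is at most $W$ on the support of $f$, then $n=\int f\,dv$ and $j=\int vf\,dv$ satisfy \eqref{flow}. Crossing trajectories are allowed, and $f$ may be a measure.

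\medskip\noindent
{\bf Case 2: general trajectories.} Let $\nu(d\gamma)$ be the rate at which electrons travel from the cathode to the anode along the path $\gamma$. Then
\[
j=\iint\dot\gamma(t)\,\delta_{\gamma(t)}\,dt\,d\nu,\qquad n\geqslant\iint\delta_{\gamma(t)}\,dt\,d\nu ,
\]
and \eqref{flow} holds as soon as $|\dot\gamma|^2\leqslant\ph(\gamma)+W$. Reflected or trapped electrons only increase $n$. Collisions are allowed if they give no energy to the electrons.

\medskip\noindent
{\bf Case 3: vertical flows.} In an infinite magnetic field normal to the plates, which is the model of \cite{RL,LLC,CLL,LCHZ,Di}, one has $j=(0,\sigma(x))$ and
\begin{equation}\label{vert}
\Delta\ph=\frac{\sigma(x)}{\sqrt{\ph+W}}\quad\text{in }\Omega .
\end{equation}
Here $\sigma\geqslant0$ is a measure on $\R^k$, and $w=\sigma\otimes dz$. The sheets of \cite{CLL} correspond to a periodic sum of Dirac masses.

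\section{The Bound on the Mean Current}\label{s:bound}

\subsection{Main Result}

\begin{theorem}\label{t:bound}
Every periodic flow satisfies
\begin{equation}\label{bound}
J\leqslant\frac49\big(\sqrt W+\sqrt{V+W}\big)^3 .
\end{equation}
Equality holds for exactly one flow, which is the one-dimensional flow of Jaff\'e. For $W=0$ it is the Child--Langmuir flow $\ph=Vz^{4/3}$, $j=(0,\frac49V^{3/2})$.
\end{theorem}

For cold flows the inequality can be read off \eqref{deficit}. For general $W$ we reduce the problem to one dimension by averaging $(\ph+W)_+^{3/2}$.

\subsection{The Averaged Problem}

\begin{lemma}\label{l:av}
For a periodic flow with $J>0$, put $H=(\ov{h^2})^{1/2}$ and $U=H^{4/3}$. There is $z_0\in[0,1]$ such that $U$ is strictly decreasing on $[0,z_0]$ and strictly increasing on $[z_0,1]$. On $(0,1)\setminus\{z_0\}$,
\begin{equation}\label{av}
\sqrt U\,U''\geqslant\ov w+\tfrac89\,\ov{|\nabla_xh|^2}\geqslant J .
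\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $H\in H^1_{loc}(0,1)$ and $H'^2\leqslant\ov{h_z^2}$. Averaging \eqref{key}, we get
\[
\tfrac23(H^2)''-\tfrac89H'^2\geqslant\ov w+\tfrac89\,\ov{|\nabla_xh|^2}\geqslant\ov{j_z}=J .
\]
Thus $H^2$ is strictly convex. Let $z_0$ be its minimum point. Elsewhere $H>0$, and by the chain rule the left side equals $\sqrt U\,U''$.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}

We may assume $J>0$. Put $a=\sqrt{U(0)}$, $b=\sqrt{U(1)}$ and $s=\sqrt{U(z_0)}\leqslant\min(a,b)$. By \eqref{av}, the function $U'^2-4J\sqrt U$ is nondecreasing on $(z_0,1)$ and nonincreasing on $(0,z_0)$. On both intervals, therefore,
\begin{equation}\label{first}
U'^2\geqslant4J\big(\sqrt U-s\big).
\end{equation}
It follows that
\[
1-z_0\leqslant\frac1{\sqrt J}\int_s^b\frac{t\,dt}{\sqrt{t-s}}=\frac{2\,\Gamma(b,s)}{3\sqrt J},\qquad\text{where}\quad\Gamma(b,s)=(b+2s)\sqrt{b-s}.
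\]
The same inequality holds with $z_0$ and $a$ in place of $1-z_0$ and $b$. Adding the two gives
\[
\tfrac32\sqrt J\leqslant\Gamma(a,s)+\Gamma(b,s).
\]
Since $\Gamma(b,s)=3b(b-s)^{1/2}-2(b-s)^{3/2}$, the right side is strictly concave in $s$. If $ab>0$, its derivative vanishes at $s_*=ab/(a+b)$, where its value is $(a+b)^{3/2}$. If $ab=0$, then $s=s_*=0$ and the value is the same. Hence
\begin{equation}\label{ab}
J\leqslant\tfrac49\big(\sqrt{U(0)}+\sqrt{U(1)}\big)^3 .
\end{equation}
As $U(0)=W$ and $U(1)=V+W$, this is \eqref{bound}.

Suppose that equality holds. Then $s=s_*$ and \eqref{first} is an equality almost everywhere. This determines $z_0$ and $U$. The function so determined is positive and smooth in $(0,1)$ and solves $\sqrt U\,U''=J$; it is Jaff\'e's solution, which does attain the bound. Now \eqref{av} gives $\nabla_xh=0$, so $\ph=U-W$ and $w=J$. Finally, $|j|\leqslant J=\ov{j_z}$ forces $j=(0,J)$. \qed

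\section{Space-Charge-Limited Flows}\label{s:scl}

\subsection{Main Result}

In this section $V=1$, and a \emph{vertical flow} is a flow of the form \eqref{vert} with $\ph>0$ in $\Omega$. Let $S\subset\R^k$ be open. A cold vertical flow is \emph{space-charge-limited on $S$} if $\sigma$ is supported in $\ov S$ and
\begin{equation}\label{flat}
\ph(\cdot,z)/z\longrightarrow0\quad\text{in }L^1_{loc}(S)\text{ as }z\to0 .
\end{equation}

\begin{theorem}\label{t:scl}
For every nonempty open set $S\subset\R^k$ there is a space-charge-limited flow on $S$. It can be taken periodic if $S$ is periodic. Every space-charge-limited flow on $S$ has the following properties.
\begin{enumerate}
\item[(i)] In $S$, the measure $\sigma$ has a density in $L^{4/3}_{loc}(S)$. If $\p S$ is Lipschitz, then $\sigma(\p S)=0$, so $\sigma\in L^1_{loc}(\R^k)$.
\item[(ii)] There is $\alpha=\alpha(k)>0$ such that $\ph(x,z)=O(z^{1+\alpha})$, locally uniformly for $x\in S$. In particular, the normal derivative of $\ph$ vanishes at every point of $S$.
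\end{enumerate}
\end{theorem}

\subsection{Estimates for Vertical Flows}

We regularise the problem with a small emission energy $W=\ep$. The estimates below are uniform in $\ep$ and in the period.

\begin{lemma}\label{l:vert}
Consider a vertical flow with $W=\ep\in[0,1]$. If $\ep>0$, assume that $\sigma$ has a density bounded by $\ep^{-1/2}$. Then
\begin{equation}\label{morrey}
\sigma(B_r(x))\leqslant Cr^{k-1/2}\qquad(r\leqslant1),
\end{equation}
and $\ph$ is locally of class $C^{1,1/2}$ in $\R^k\times(0,1]$.

If the flow is periodic, then $\ph_z\geqslant z$, and the $C^{1,1/2}$ norm of $\ph$ on $\{z\geqslant\delta\}$ is bounded in terms of $\delta$ only. Moreover, for every closed ball $B\subset\R^k$ of radius $r$ and every $z\in(0,1)$,
\begin{equation}\label{layer}
\int_B\frac{d\sigma(x)}{\sqrt{\ph(x,z)+\ep}}\leqslant C\,\sigma(B)^{2/3}\,(r+z)^{k/3}\,z^{-2/3}.
\end{equation}
\end{lemma}

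\begin{proof}
Let $r\leqslant\frac14$. We test \eqref{key} with a cut-off equal to $1$ on $B_r(x)\times(r,2r)$ and supported in $B_{2r}(x)\times(r/2,3r)$. This gives
\begin{equation}\label{local}
\sigma(B_r(x))\leqslant Cr^{k-2}\sup_{B_{2r}(x)\times(0,3r)}(\ph+\ep)^{3/2}.
\end{equation}
Since $\ph\leqslant z$, we obtain \eqref{morrey} for $\ep\leqslant r\leqslant\frac14$. For $r<\ep$ it follows from the bound on the density, and for $r>\frac14$ by covering.

Where $\ph$ is bounded below, a ball of radius $r$ in $\R^{k+1}$ thus has $n$-measure $O(r^{k+1/2})$. The Newtonian potential of such a measure is $C^{1,1/2}$, as one sees by splitting the kernel dyadically. Odd reflection of $\ph-1$ extends the estimate to the anode.

Now let the flow be periodic. For $0<\tau<1$, consider $\ph(x,z+\tau)-\ph(x,z)$ on $\T\times[0,1-\tau]$. It is positive on the boundary, because $0<\ph\leqslant z$ in $\Omega$. If it is nonnegative, then it is superharmonic by \eqref{vert}, so its minimum is positive. The set of $\tau$ for which it is nonnegative is therefore both open and closed in $(0,1)$. This set contains all $\tau$ close to $1$, so it is the whole interval. Thus $v=\ph_z\geqslant0$, and
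\[
-\Delta v=\tfrac12\,\sigma\,(\ph+\ep)^{-3/2}\,v\geqslant0 .
\]
On the anode $v\geqslant1$, because $\ph\leqslant z$. Hence $v\geqslant z$ and $\ph\geqslant z^2/2$, which makes the $C^{1,1/2}$ estimate uniform.

For $\xi\in C^\infty_c(\Omega)$ and any smooth positive $\tilde v$, an integration by parts gives $\int\xi^2(-\Delta\tilde v)/\tilde v\leqslant\int|\nabla\xi|^2$. Applying this to mollifications of $v$, we get
\[
\int_\Omega\xi^2(\ph+\ep)^{-3/2}\,d\sigma\,dz\leqslant2\int_\Omega|\nabla\xi|^2 .
\]
Choose $\xi=1$ on $B\times(5z/8,7z/8)$, supported at heights between $z/2$ and $z$ and within horizontal distance $z$ of $B$, with $|\nabla\xi|\leqslant C/z$. Since $\ph$ increases with height,
\[
\int_B(\ph(x,z)+\ep)^{-3/2}\,d\sigma\leqslant C(r+z)^kz^{-2}.
\]
H\"older's inequality now gives \eqref{layer}.
\end{proof}

A cold vertical flow is $C^1$ in $\Omega$, so we can multiply \eqref{vert} by $2\ph_z$. After mollification this yields the balance of vertical momentum, an identity of Rellich--Pohozaev type:
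\begin{equation}\label{poh}
\p_z\big(\ph_z^2-|\nabla_x\ph|^2-4\sigma\sqrt\ph\,\big)+2\dv_x(\ph_z\nabla_x\ph)=0 .
\end{equation}
We also use Caccioppoli's inequality $\int\xi^2|\nabla\ph|^2\leqslant4\int\ph^2|\nabla\xi|^2$, valid for nonnegative subharmonic $\ph$ and compactly supported $\xi$.

\begin{lemma}\label{l:flat}
Let $\ph\in C^1(B_1\times(0,1))$ solve $\Delta\ph=\sigma(x)/\sqrt\ph$ for a measure $\sigma\geqslant0$. Assume that $0<\ph\leqslant z$ and that \eqref{flat} holds with $S=B_1$. Then
\[
\int_{B_{1/2}}\ph(x,z)^2\,dx\leqslant Cz^{8/3}.
\]
\end{lemma}

\begin{proof}
It suffices to consider $z\leqslant\frac14$. Fix a cut-off $\chi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Define the following functions of $z$:
\[
f=\int\chi\ph^2dx,\quad A_1=\int\chi\ph_z^2\,dx,\quad A_2=\int\chi|\nabla_x\ph|^2dx,\quad A_3=\int\chi\sqrt\ph\,d\sigma,
\]
and $\Pi=A_1-A_2-4A_3$. Caccioppoli's inequality gives
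\[
\int_z^{2z}\!\!\int_{B_{3/4}}|\nabla\ph|^2\leqslant Cz^{-2}\int_{z/2}^{3z}\!\int_{B_{7/8}}\ph^2\leqslant Cz .
\]
By \eqref{flat} the middle term is $o(z)$. Also $A_3\to0$ as $z\to0$. So the averages of $\Pi$ over $(z,2z)$ tend to $0$. By \eqref{poh}, $\Pi'=2\int\ph_z\nabla\chi\cdot\nabla_x\ph\,dx$. Summing the last display over dyadic intervals, we obtain $|\Pi|\leqslant Cz$.

The equation for $\ph$ gives
\[
f''=2(A_1+A_2+A_3)-\int\ph^2\Delta\chi=\tfrac52A_1+\tfrac32A_2-\tfrac12\Pi-\int\ph^2\Delta\chi .
\]
Since $f'^2\leqslant4fA_1$, we deduce $f''\geqslant\frac58f'^2/f-Cz$. Put $f_1=f+Mz^3$. By the Cauchy--Schwarz inequality, $f_1'^2/f_1\leqslant f'^2/f+9Mz$. Hence
\[
f_1''-\tfrac58f_1'^2/f_1\geqslant\big(\tfrac38M-C\big)z\geqslant0
\]
for a suitable $M=M(k)$. This means that $f_1^{3/8}$ is convex on $(0,\frac14]$. It vanishes at $0$ and is bounded by $C$ at $\frac14$, so $f_1^{3/8}\leqslant Cz$.
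\end{proof}

\subsection{Proof of Theorem \ref{t:scl}}

{\bf The regularised problem.} Let $K\geqslant1$ and $\ep=K^{-2}$. If $S$ is periodic, put $S_K=S$. Otherwise put $S_K=(S\cap B_K)+4K\Z^k$. Let $\T$ be the corresponding torus and $\varrho_K=\min(1,\operatorname{dist}(\cdot,\R^k\setminus S_K))$. We look for a periodic vertical flow with $W=\ep$ that obeys the emission law
\begin{equation}\label{law}
\sigma=K\varrho_K\,\ph_z(\cdot,0).
\end{equation}

Given $\ph\in C(\T\times[0,1])$ and $\sigma\in C(\T)$ with $0\leqslant\sigma\leqslant K$, put $\ph^*(x,z)=\max_{t\leqslant z}\ph_+(x,t)$. Define $(\tilde\ph,\tilde\sigma)$ by
\[
\Delta\tilde\ph=\frac{\sigma}{\sqrt{\ph^*+\ep}},\qquad\tilde\ph(\cdot,0)=0,\quad\tilde\ph(\cdot,1)=1,\qquad\tilde\sigma=K\varrho_K\big(\tilde\ph_z(\cdot,0)\big)_+ .
\]
The right side of the equation lies between $0$ and $K^2$. So $\tilde\ph$ is bounded in $C^{1,1/2}$ and $\tilde\ph\leqslant z$, whence $0\leqslant\tilde\sigma\leqslant K$. The map $(\ph,\sigma)\mapsto(\tilde\ph,\tilde\sigma)$ is continuous with relatively compact image. By Schauder's theorem it has a fixed point $(\ph_K,\sigma_K)$.

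At this fixed point $\Delta\ph_K$ is nonincreasing in $z$. Thus $v=\p_z\ph_K$ is superharmonic, and $v\geqslant1$ on the anode. Suppose that $v$ has a negative minimum. It is attained at a point $(x_0,0)$, and $\sigma_K=0$ near $x_0$. Then $\ph_K$ is harmonic near $(x_0,0)$ and vanishes on the cathode, so $v_z(x_0,0)=-\Delta_x\ph_K(x_0,0)=0$. This contradicts Hopf's lemma. Hence $v\geqslant0$ on the cathode and $v\geqslant z$ in $\Omega$. Consequently $\ph_K^*=\ph_K>0$ in $\Omega$, and we have solved \eqref{vert} and \eqref{law}, with $\sigma_K\leqslant\ep^{-1/2}$.

\medskip\noindent
{\bf Passage to the limit.} By Lemma \ref{l:vert}, along a sequence $K\to\infty$ we have $\ph_K\to\ph$ in $C^1_{loc}(\R^k\times(0,1])$ and $\sigma_K\rightharpoonup\sigma$. The measure $\sigma$ is supported in $\ov S$, and $z^2/2\leqslant\ph\leqslant z$. Hence \eqref{vert} holds with $W=0$. The charge is finite on bounded sets by \eqref{layer}.

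Let $0\leqslant\eta\in C_c^\infty(S)$ and $f_K(z)=\int\eta\,\ph_K\,dx$. For large $K$ we have $\eta\leqslant C_\eta\varrho_K$. So \eqref{law} and \eqref{morrey} give $f_K'(0)\leqslant C_\eta/K$. By \eqref{layer},
\[
f_K''=\int\frac{\eta\,\sigma_K}{\sqrt{\ph_K+\ep}}\,dx-\int\ph_K\Delta\eta\,dx\leqslant C_\eta z^{-2/3}.
\]
Integrating twice and letting $K\to\infty$, we get $\int\eta\ph\,dx\leqslant C_\eta z^{4/3}$. This proves \eqref{flat}.

\medskip\noindent
{\bf Proof of (i).} Let $\ph$ be any space-charge-limited flow on $S$. By Lemma \ref{l:flat} and scaling, the integral of $\ph(\cdot,z)^2$ over a compact subset of $S$ is $O(z^{8/3})$. Extended by zero to $z<0$, the function $\ph^2$ is subharmonic. So \eqref{local} and the mean value inequality give, for small $r$,
\[
\big(r^{-k}\sigma(B_r(x))\big)^{4/3}\leqslant Cr^{-8/3}\,r^{-k-1}\int_{B_{3r}(x)\times(0,4r)}\ph^2 .
\]
The integral of the right side over $x$ in a compact subset of $S$ stays bounded as $r\to0$. Hence $\sigma\in L^{4/3}_{loc}(S)$. By \eqref{morrey}, $\sigma$ gives no mass to sets of Hausdorff dimension less than $k-\frac12$, and in particular none to a Lipschitz boundary.

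\medskip\noindent
{\bf Proof of (ii).} Suppose that $B_r(x_0)\subset S$ and $r\leqslant1$. Let $E_r\in(0,1]$ be the supremum of $\ph/z$ on $B_r(x_0)\times(0,r)$. Lemma \ref{l:flat} applies to $\hat\ph(x,z)=\ph(x_0+rx,rz)/(rE_r)$. By Chebyshev's inequality, there is a small $\delta=\delta(k)$ such that $\hat\ph(\cdot,\delta)\leqslant\delta/2$ on at least half of $B_{1/2}$.

The function $z-\hat\ph$ is nonnegative and superharmonic, and it is at least $\delta/2$ on this part of $\{z=\delta\}$. It dominates its Poisson integral in $B_{3/4}\times(0,\delta)$. By Hopf's lemma applied to the Poisson kernel, $z-\hat\ph\geqslant cz$ in $B_{\delta/2}\times(0,\delta/2)$. Thus $E_{\delta r/2}\leqslant(1-c)E_r$, and iteration gives $\ph(x_0,z)\leqslant C(z/r)^\alpha z$ for $z<r$. \qed

\section{Periodic Arrays of Patches}\label{s:array}

\subsection{Main Result}

We now take $\Lambda=p\Z^k$ and $S=B_R+\Lambda$, where $0<R\leqslant p/4$ and $p\leqslant\frac14$. The patches are discs if $k=2$ and stripes if $k=1$. Put
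\[
\kappa=R^{k-1/2}\,p^{-k}.
\]

\begin{theorem}\label{t:array}
(i) Every cold periodic flow emitted from $\ov S$ satisfies $\theta\leqslant C\kappa\,(1-\theta)^{3/4}$.

(ii) Every periodic space-charge-limited flow on $S$ satisfies $\theta\geqslant c\,\kappa\,(1-\theta)^{3/4}$.
\end{theorem}

The flows in (ii) exist by Theorem \ref{t:scl}. For all of them, up to constant factors,
\begin{equation}\label{regimes}
\frac J{J_{CL}}\asymp\kappa\quad\text{if }\kappa\leqslant1,\qquad\qquad1-\frac J{J_{CL}}\asymp\kappa^{-4/3}\quad\text{if }\kappa\geqslant1 .
\end{equation}
By (i), no other magnetic field or emission profile can improve on these orders of magnitude.

\begin{lemma}\label{l:poisson}
For a $\Lambda$-periodic flow and $p\leqslant z_1\leqslant1$, one has $\ph(x,z)\leqslant C\,(z/z_1)\,\ov{\ph_+}(z_1)$ for $z\leqslant z_1/2$.
\end{lemma}

\begin{proof}
We bound $\ph$ by the harmonic function equal to $0$ at height $0$ and to $\ph_+$ at height $z_1$. The Fourier coefficients of $\ph_+(\cdot,z_1)$ are bounded by its mean. The mode $q\in(2\pi/p)\Z^k$ is multiplied by
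\[
\frac{\sinh(|q|z)}{\sinh(|q|z_1)}\leqslant\frac{2z}{z_1}\,e^{-|q|z_1/2},
\]
where the ratio is read as $z/z_1$ for $q=0$. Summing over $q$ gives the result.
\end{proof}

\subsection{Proof of the Upper Estimate}

Put $D=1-\theta\in[0,1]$. For $z\leqslant\frac12$ we have $m\geqslant z^{-1/3}/5$. So \eqref{deficit} gives
\begin{equation}\label{diss}
\big\la\one_{z<1/2}\,z^{-1/3}(w-j_z)\big\ra+\big\la\one_{z<1/2}\,z^{5/3}|\nabla g|^2\big\ra\leqslant CD .
\end{equation}
The function $G=(\ov{g^2})^{1/2}$ satisfies $G'^2\leqslant\ov{g_z^2}$, and $G(\frac12)\leqslant C$ because $\ph\leqslant z$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{G}
G(z)\leqslant C\big(1+D^{1/2}z^{-1/3}\big)\qquad(0<z\leqslant\tfrac12).
\end{equation}

\medskip\noindent
{\bf Step 1: $D\geqslant cp^{2/3}$.} Put $\delta=Dp^{-2/3}$. We may assume $\delta\leqslant1$. Choose a smooth periodic function $\chi(x)$ of mean zero, equal to $1$ on $\ov S$, with $|\nabla^i\chi|\leqslant Cp^{-i}$ for $i\leqslant2$. Choose $0\leqslant\eta\in C_c^\infty(p/2,p)$ of integral $1$, with $|\eta^{(i)}|\leqslant Cp^{-1-i}$ for $i\leqslant2$, and put $\zeta(z)=\int_z^1\eta$. By \eqref{emit} with $\psi=\chi\zeta$,
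\[
J=\la\chi\eta\,j_z\ra-\la\zeta\,\nabla\chi\cdot j_x\ra .
\]
By \eqref{diss}, $\la\one_{z<p}(w-j_z)\ra\leqslant C\delta p$, and therefore $\la\one_{z<p}\,w\ra\leqslant Cp$. The densities with respect to $w$ satisfy $|j_x|^2\leqslant2w(w-j_z)$, so $\la\one_{z<p}|j_x|\ra\leqslant Cp\sqrt\delta$. Using \eqref{key}, we obtain
\[
J\leqslant\la\chi\eta\,w\ra+C\sqrt\delta=Q(h)+C\sqrt\delta,\qquad Q(f):=\big\la\tfrac23f^2\Delta(\chi\eta)-\tfrac89\chi\eta\,|\nabla f|^2\big\ra .
\]

The quadratic form $Q$ is bounded, with a constant $C$, for the norm
\[
\|f\|^2=p^{-1}\big\la\one_{p/2<z<p}\,\big(p^{-2}f^2+|\nabla f|^2\big)\big\ra .
\]
Let $g_0$ be the mean of $g$ on $\T\times(p/2,p)$. By \eqref{G}, $\|g_0z\|\leqslant C$. By \eqref{diss} and Poincar\'e's inequality, $\|h-g_0z\|^2=\|z(g-g_0)\|^2\leqslant C\delta$. Finally $Q(g_0z)=0$, because $\chi$ has mean zero. Hence $\theta\leqslant C\sqrt\delta$. If $\theta\geqslant\frac12$ this gives $\delta\geqslant c$. If $\theta<\frac12$, then $D>\frac12$ and there is nothing to prove.

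\medskip\noindent
{\bf Step 2: $\ph\leqslant CD^{1/2}z$ for $z\leqslant p/2$.} Let $z_1=\max(p,D^{3/2})$, so that $z_1\leqslant CD^{3/2}$ by Step 1. If $z_1>\frac12$, the claim follows from $\ph\leqslant z$. Otherwise Jensen's inequality and \eqref{G} give
\[
\ov{\ph_+}(z_1)\leqslant\big(z_1G(z_1)\big)^{4/3}\leqslant Cz_1^{4/3},
\]
and we apply Lemma \ref{l:poisson}.

\medskip\noindent
{\bf Step 3: the current of one patch.} Take in \eqref{emit} a cut-off $\psi$ equal to $1$ on $\ov{B_R}\times\{0\}$ and supported in $B_{3R/2}\times[0,3R/2)$, with $|\nabla\psi|\leqslant C/R$. Then $Jp^k\leqslant CR^{-1}w(\operatorname{supp}\psi)$.

Next take a cut-off $\xi$ equal to $1$ on $\operatorname{supp}\psi$ and supported in $B_{2R}\times[0,2R)$, with $|\Delta\xi|\leqslant C/R^2$. We may test \eqref{key} with $\xi$: since $h^2\leqslant z^{3/2}$, cutting $\xi$ off below a height $t$ produces an error $O(t^{1/2})$. By Step 2,
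\[
w(\operatorname{supp}\psi)\leqslant\frac23\int h^2|\Delta\xi|\leqslant CR^{k-1}\big(D^{1/2}R\big)^{3/2}.
\]
Thus $J\leqslant C\kappa D^{3/4}$, which is (i). \qed

\subsection{Proof of the Lower Estimate}

By \eqref{poh}, the quantity
\[
\Pi=\ov{\ph_z^2}-\ov{|\nabla_x\ph|^2}-4\,\ov{\sigma\sqrt\ph}
\]
is independent of $z\in(0,1]$. We bound it from below at the anode and from above near the cathode.

\medskip\noindent
{\bf Step 1: at the anode.} We average \eqref{key} and integrate over $(0,1)$. Here $\ov w=J$ and $(H^2)'(0)\geqslant0$. Also $\la|\nabla h|^2\ra\geqslant1$, because $h$ goes from $0$ to $1$. Hence
\[
\ov{\ph_z}(1)=\tfrac23(H^2)'(1)\geqslant J+\tfrac89 .
\]
Since $J\leqslant\frac49$ by Theorem \ref{t:bound},
\begin{equation}\label{top}
\Pi=\ov{\ph_z^2}(1)-4J\geqslant\big(J+\tfrac89\big)^2-4J=\big(\tfrac49-J\big)\big(\tfrac{16}9-J\big)\geqslant\tfrac{16}{27}(1-\theta).
\end{equation}

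\medskip\noindent
{\bf Step 2: the mean field on the cathode.} Put $\omega=(J/\kappa)^{2/3}$, and let $E=\ov\ph\,'(0)$, which exists because $\ov\ph$ is convex and nonnegative. We claim that $E\leqslant C\omega$.

Let $\eta$ be smooth and periodic, of mean $1$, supported in $S$, with $0\leqslant\eta\leqslant C(p/R)^k$. Let $\Psi$ be the periodic harmonic function equal to $\eta-1$ on the cathode and to $0$ on the anode. It has mean zero at every height. The maximum principle gives $|\Psi|\leqslant C(p/R)^k$, and its Fourier series gives $|\Psi|\leqslant\sum_{q\neq0}e^{-|q|z}\leqslant C(p/z)^k$. So $|\Psi|\leqslant Cp^k(R+z)^{-k}$.

The function $\ov{\Psi\ph_z-\Psi_z\ph}=(\ov{\Psi\ph})'-2\,\ov{\Psi_z\ph}$ has derivative $\ov{\Psi n}$ and vanishes at $z=1$. Its limit at $z=0$ is $\lim\ov{(\eta-1)\ph}/z$, which equals $-E$ by \eqref{flat}. Thus $E=\la\Psi n\ra$. By \eqref{layer},
\begin{equation}\label{nbar}
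\ov n(z)\leqslant Cp^{-k}\,(Jp^k)^{2/3}\,(R+z)^{k/3}\,z^{-2/3}.
\end{equation}
Therefore
\[
E\leqslant C(Jp^k)^{2/3}\int_0^\infty(R+z)^{-2k/3}z^{-2/3}\,dz=C(Jp^k)^{2/3}R^{(1-2k)/3}=C\omega .
\]

\medskip\noindent
{\bf Step 3: at height $p$.} For $z\leqslant2p$, \eqref{nbar} gives $\ov n\leqslant CJ^{2/3}z^{-2/3}$. Since $\ov\ph\,''=\ov n$ and $\kappa\leqslant p^{-1/2}$,
\[
\ov\ph(2p)\leqslant2pE+CJ^{2/3}p^{4/3}\leqslant Cp\,\omega .
\]
By Lemma \ref{l:poisson}, $\ph\leqslant C\omega z$ for $z\leqslant p$. Caccioppoli's inequality then gives
\[
\Pi\leqslant\frac4p\int_{p/4}^{p/2}\ov{\ph_z^2}\,dz\leqslant C\omega^2 .
\]
Together with \eqref{top}, this yields $1-\theta\leqslant C(\theta/\kappa)^{4/3}$, which is (ii). \qed

\bigskip\noindent
{\bf Discussion.} In physical units, \eqref{regimes} says that the array delivers asymptotically the full current $J_{CL}$ if and only if
\[
R\gg p^{4/3}d^{-1/3}\quad\text{for discs},\qquad\qquad R\gg p^2/d\quad\text{for stripes}.
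\]
The emitting fraction $(R/p)^k$ may tend to zero in this regime. This accounts, for cold emission, for the behaviour seen in \cite{UL,C20,J21}. The threshold plays the part of the critical hole size of Cioranescu and Murat \cite{CM}. For $\kappa\leqslant1$, the current per unit emitting area is of order $J_{CL}\sqrt{d/R}$, which is the scaling proposed in \cite{LCHZ} for a small isolated emitter.

\section{Extensions}

\subsection{A Finite Emitter}

For a stripe of width $L$ with uniform emission, simulations \cite{LLG} and an approximate calculation \cite{Lau} give a limiting density close to $J_{CL}(1+d/(\pi L))$. An upper bound of this form holds for every emission profile and magnetic field. We write $|\cdot|$ for Lebesgue measure.

\begin{proposition}
Let $S\subset\R^k$ be compact and $S_1=\{x:\operatorname{dist}(x,S)\leqslant1\}$. The total current $I=\sigma(S)$ of a cold flow emitted from $S$ satisfies
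\[
I\leqslant\tfrac49\,|S|+C\,|S_1\setminus S| .
\]
In particular, the mean density on a stripe of width $L$ is at most $J_{CL}(1+Cd/L)$.
\end{proposition}

\begin{proof}
By mollifying indicator functions, choose $0\leqslant\chi\leqslant1$ equal to $1$ near $S$ and supported in $S_1$, and $\chi_1\geqslant|\nabla\chi|$ supported in $S_1\setminus S$. Both are smooth, with $C^2$ norms at most $C$. Take in \eqref{emit}
\[
\psi=2\chi(x)\int_z^1\min(m,M),
\]
and let $M\to\infty$. Since $\int_0^1m=\frac12$ and $\int_z^1m\leqslant m(z)$, we get $I\leqslant2\int(\chi+\chi_1)\,m\,dw$. Now apply \eqref{ent} to $\chi+\chi_1$. Its Laplacian is supported in $S_1\setminus S$, and $mh^2\leqslant1$.
\end{proof}

\subsection{Thermal Emission}

Suppose that the emission energies are unbounded. Let $J_{>W}$ be the mean current density emitted with energy above $W$. In Case 2 of Section \ref{s:ex}, we keep in $j$ only the paths with emission energy at most $W$, and leave $n$ unchanged. This is again a flow. So Theorem \ref{t:bound} gives, for every $W\geqslant0$,
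\[
J\leqslant\tfrac49\big(\sqrt W+\sqrt{V+W}\big)^3+J_{>W}.
\]
For Maxwellian emission at temperature $\Theta$, with any periodic work function and mean saturation current $J_s$, we have $J_{>W}=J_s(1+W/\Theta)e^{-W/\Theta}$. Take $V=1$ and $W=\Theta\log(1/\Theta)$. For bounded $J_s$ and small $\Theta$ we find
\[
J/J_{CL}\leqslant1+O\Big(\sqrt{\Theta\log(1/\Theta)}\Big).
\]

\subsection{A Rough Cathode}

Suppose that the cathode is a periodic surface contained in $\{-\ell\leqslant z\leqslant0\}$, and that the equations \eqref{flow} hold between it and the anode, with $\ph=0$ on the cathode. The maximum principle gives $\ph\leqslant V(z+\ell)/(1+\ell)$. The proof of \eqref{ab} uses only the equations in $0<z<1$. Hence
\[
J\leqslant\frac49\left(\sqrt{W+\frac{V\ell}{1+\ell}}+\sqrt{V+W}\right)^3 .
\]
For cold emission, roughness of height $\ell$ can therefore raise the limit by a factor at most $1+O(\sqrt{\ell/d})$, whatever the field enhancement at the tips.

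\bigskip\noindent
{\bf Conclusion.} For steady non-relativistic flows from a flat cathode, with emission energy at most $W$, the conjecture of \cite{CLL} is true: the one-dimensional flow is the unique maximiser of the mean current. For an array of patches, the single number $\kappa$ determines the size of the loss.

Some questions remain. For thermal emission and rough cathodes we obtain the Child--Langmuir constant at leading order, but we do not claim that the correction terms are sharp. Space-charge-limited flows are constructed only in an infinite guiding field, and we do not prove that they are unique. Time-dependent and relativistic flows are not covered.

\end{document}
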